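\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{}[thm]
\newenvironment{subproof}{\begin{proof}[Subproof.]}{\end{proof}}

\DeclareMathOperator{\fcl}{fcl}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\ov}{\overline}

\begin{document}
\title{Tangles, trees, and cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Clark and Whittle proved that a tree with flower vertices displays, up to equivalence, the non-sequential $k$-separations of a tangle of order $k$, provided that no eight members of the tangle cover the ground set. We settle the question for all tangles. The tree exists if and only if no three non-sequential $k$-separations cut the ground set into eight members of the tangle. If three such separations exist, then all inequivalent non-sequential $k$-separations cross, and one partition into boundedly many members of the tangle displays them. For matroids the sharp bound on the number of parts is $2^k$.
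\end{abstract}

\section{Introduction}

Oxley, Semple, and Whittle \cite{OSW} found a tree that displays, up to a natural equivalence, the non-sequential $3$-separations of a $3$-connected matroid with at least nine elements. Crossing separations are accommodated at special vertices, which carry structures called flowers. Aikin and Oxley \cite{AO12} found a similar tree for $4$-connected matroids with at least $17$ elements. Clark and Whittle \cite{CW} extended these results to every $k$ by working with a tangle of order $k$ in a connectivity system. Their theorem requires the tangle to be \emph{robust}, meaning that no eight of its members cover the ground set.

This hypothesis has persisted. Clark \cite{Clark} constructed one tree that distinguishes all maximal tangles and displays the non-sequential separations of the robust ones. Siebertz \cite{Sie} uses the tree of a robust tangle to define graph decompositions in logic, and treats the other tangles by a separate argument. The eight-element matroid $R_8$ shows that robustness cannot simply be deleted, and that eight cannot be replaced by seven. This leaves two questions: which tangles have a tree, and what do the others look like?

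We answer both. Say that three non-sequential $k$-separations form a \emph{cube} if the eight sets into which they cut the ground set all belong to the tangle. Our main result, Theorem~\ref{main}, is that the tree exists if and only if there is no cube. A cube also turns out to govern the whole tangle. Once there is a cube, any two inequivalent non-sequential $k$-separations cross, and the flowers arrange the equivalence classes as the points and lines of a linear space. Moreover, all the classes are displayed by a single partition into at most $2^{k-\lambda(\emptyset)+1}$ members of the tangle, where $\lambda$ is the connectivity function. Binary affine geometries attain this bound.

There are two further consequences. Allowing a vertex that carries such a partition, we obtain Clark's theorem with no hypothesis of robustness (Theorem~\ref{all}). For vertically $k$-connected matroids, we lower the rank required in \cite[Corollary 7.3]{CW} from $8k-15$ to $7k-16$, which is best possible for every $k\geq3$ (Corollary~\ref{matroids}). As in \cite{CW}, the results on matroids are collected at the ends of sections.

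We use the basic properties of full closures and flowers from \cite{CW}, but not the tree theorem itself. Following Cunningham and Edmonds \cite{CE}, we first build a tree from the separations that cross no others, and then insert the flowers. For robust tangles, Siebertz \cite{Sie} recovers this first tree from the theorem of Clark and Whittle. Cubes have arisen in related problems. They occur in the description of minimum and next-to-minimum edge cuts by Dinitz and Nutov \cite{DN}. Bourneuf, Carmesin, Kurkofka, and Planken \cite{BCKP} exclude them by requiring large corners, on the way to displaying the $k$-separations of a $k$-connected graph up to a bounded error.

Sections~\ref{basics} and~\ref{crossing} contain definitions and preliminary lemmas. Cubes are introduced in Section~\ref{cubes}. In Section~\ref{flowers} we show that only a cube can prevent a flower from being extended, and we describe the tangles that have a cube. The tree is constructed in Section~\ref{trees}, and the main theorem is proved in Section~\ref{last}.

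\section{Connectivity systems and tangles}
\label{basics}

Let $E$ be a finite set, and write $\ov X$ for $E-X$. The pair $(E,\lambda)$ is a \emph{connectivity system} if $\lambda$ assigns integers to the subsets of $E$ in such a way that $\lambda(X)=\lambda(\ov X)$ and $\lambda(X)+\lambda(Y)\geq\lambda(X\cap Y)+\lambda(X\cup Y)$ always hold. The \emph{order} of the unordered pair $(X,\ov X)$ is $\lambda(X)$. When this is at most $k$, the pair is a \emph{$k$-separation} and $X$ is \emph{$k$-separating}. A family $\T$ of subsets of $E$ is a \emph{tangle of order $k$} if
\begin{enumerate}
\item[(T1)] each member of $\T$ is $(k-1)$-separating;
\item[(T2)] whenever $\lambda(A)<k$, one of $A$ and $\ov A$ belongs to $\T$;
\item[(T3)] no three members of $\T$, distinct or not, cover $E$; and
\item[(T4)] no member of $\T$ is the complement of a singleton.
\end{enumerate}
We take all tangles to be non-empty, so that $k>\lambda(\emptyset)$. The empty tangle is robust, and so is covered by \cite{CW}. Unless we say otherwise, $\T$ is a fixed tangle of order $k$ in $(E,\lambda)$, and
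\[
\kappa=k-\lambda(\emptyset).
\]

Subsets of members of $\T$ are \emph{weak}, and all other sets are \emph{strong}. By (T3), the complement of a weak set is strong. By (T2), if $\lambda(X)<k$ and $\ov X$ is strong, then $X\in\T$. Thus $\lambda(X)\geq k$ whenever both $X$ and $\ov X$ are strong. We call $X$ a \emph{side} if $X$ and $\ov X$ are strong and $\lambda(X)=k$. The next lemma is immediate from these remarks and submodularity. We refer to its use as \emph{uncrossing}.

\begin{lemma}
Let $X$ and $Y$ be sides. If $X\cap Y$ is strong, then $X\cup Y$ is $k$-separating. If $\ov{X\cup Y}$ is strong, then $X\cap Y$ is $k$-separating. If both are strong, then $X\cap Y$ and $X\cup Y$ are sides.
\end{lemma}

The \emph{corners} of sets $X$ and $Y$ are the four sets $X'\cap Y'$ with $X'\in\{X,\ov X\}$ and $Y'\in\{Y,\ov Y\}$. The eight \emph{octants} of three sets are defined in the same way. A set $X$ \emph{splits} $W$ if both $W\cap X$ and $W-X$ are non-empty. An \emph{algebra} is a non-empty family of subsets of $E$ that is closed under unions and complements. For example, the sets that split no member of a given family form an algebra.

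\subsection*{Tangles in vertically $k$-connected matroids}
For a matroid $M$ with rank function $r$, put $\lambda(X)=r(X)+r(\ov X)-r(M)+1$. Then $\kappa=k-1$. With the convention of \cite{CW}, we call $M$ \emph{vertically $k$-connected} if $\lambda(X)<k$ implies that $X$ or $\ov X$ has rank at most $k-2$. If, in addition, $k\geq2$ and $r(M)\geq\max\{3k-5,2\}$, then the sets of rank at most $k-2$ form the only tangle of order $k$ in $M$ \cite[Lemma 2.3]{CW}. This tangle is denoted by $\T_k$.

\section{Nested and crossing $k$-separations}
\label{crossing}

Let $X$ be a strong $k$-separating set. A set $Y$ is \emph{reachable} from $X$ if there is a chain $X=X_0\subseteq X_1\subseteq\dots\subseteq X_m=Y$ of $k$-separating sets in which every $X_i-X_{i-1}$ is weak. The following is \cite[Lemmas 3.3, 3.4, and 3.6]{CW}.

\begin{lemma}
Among the sets reachable from $X$ there is one, $\fcl(X)$, that contains all the others. The map $\fcl$ is a closure operator on the strong $k$-separating sets.
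\end{lemma}

The set $\fcl(X)$ is the \emph{full closure} of $X$. A $k$-separation $(X,\ov X)$ is \emph{non-sequential} if $X$ is a side and neither $\fcl(X)$ nor $\fcl(\ov X)$ is $E$. In this case we call $X$ an \emph{essential side}. For essential sides $X$ and $Y$, write $X\preceq Y$ if $\fcl(X)\subseteq\fcl(Y)$, and $X\sim Y$ if $\fcl(X)=\fcl(Y)$.

\begin{lemma}
\label{order}
Let $X$ and $Y$ be essential sides.
\begin{enumerate}
\item[(i)] If $Z$ is $k$-separating and $X\subseteq Z\subseteq\fcl(X)$, then $Z$ is an essential side, $Z\sim X$, and $\ov Z\sim\ov X$.
\item[(ii)] $X\preceq Y$ if and only if $\ov Y\preceq\ov X$.
\item[(iii)] If $X\preceq Y$, then $X\cap Y$ and $X\cup Y$ are essential sides, $X\cap Y\sim X$, and $X\cup Y\sim Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F=\fcl(X)$. Since $E$ is not reachable from $X$, the set $\ov F$ is strong. Taking complements in a chain from $X$ to $F$ shows that $\ov X$ is reachable from $\ov F$, so $\fcl(\ov F)=\fcl(\ov X)$. Now (i) follows from the inclusions $X\subseteq Z\subseteq F$ and $\ov F\subseteq\ov Z\subseteq\ov X$. If $X\preceq Y$, then $E-\fcl(Y)\subseteq\ov F$, and taking full closures gives $\ov Y\preceq\ov X$. This proves (ii).

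For (iii), we have $X\cup Y\subseteq\fcl(Y)$ and, by (ii), $\ov X\cup\ov Y\subseteq\fcl(\ov X)$. Hence $\ov{X\cup Y}$ and $X\cap Y$ are strong. Uncross $X$ and $Y$, and apply (i) to $Y$ and to $\ov X$.
\end{proof}

In particular, if a $k$-separating set $Z$ arises from an essential side $X$ by adding or removing a weak set, then $Z$ is an essential side and $Z\sim X$. We say that $Z$ is obtained from $X$ by a \emph{move}.

Non-sequential $k$-separations $(X,\ov X)$ and $(Y,\ov Y)$ are \emph{equivalent} if $X\sim Y$ or $X\sim\ov Y$. By Lemma~\ref{order}(ii), this is the equivalence of \cite{CW}. A \emph{class} will always be an equivalence class of non-sequential $k$-separations. The class of $(X,\ov X)$ is written $[X]$, and both $X$ and $\ov X$ are \emph{representatives} of it. Two classes are \emph{nested} if they have representatives $X$ and $Y$ with $X\preceq Y$. Otherwise the classes, and their representatives, \emph{cross}. This is stronger than having four non-empty corners. By Lemma~\ref{order}(ii), both relations are symmetric.

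\begin{lemma}
\label{corners}
Let $X$ and $Y$ be essential sides.
\begin{enumerate}
\item[(i)] At least one of $X\cap Y$ and $X-Y$ is strong.
\item[(ii)] If $X\cap Y$ is weak, then $X-Y$ is an essential side and $X-Y\sim X$.
\item[(iii)] If $X$ and $Y$ cross, then their four corners are sides.
\end{enumerate}
\end{lemma}

\begin{proof}
An essential side $U$ cannot be partitioned into two weak sets one of which, $A$ say, is $k$-separating, for the chain $\ov U\subseteq\ov A\subseteq E$ would give $\fcl(\ov U)=E$. Suppose that $X\cap Y$ and $X-Y$ are both weak. Then neither is $k$-separating, so $\lambda(X\cup Y)<k$ and $\lambda(X\cup\ov Y)<k$ by submodularity. The complements of $X\cup Y$ and $X\cup\ov Y$ therefore belong to $\T$. As they partition $\ov X$, this is a contradiction, and (i) holds.

If $X\cap Y$ is weak, then $Y-X$ is strong by (i). Uncrossing $X$ and $\ov Y$ shows that $X-Y$ is $k$-separating, so it is obtained from $X$ by a move. This proves (ii), and shows that $X\preceq\ov Y$. Hence crossing sides have four strong corners, and (iii) follows by uncrossing.
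\end{proof}

The next observation is used in the same way by Clark \cite{Clark}.

\begin{lemma}
\label{linked}
Let $X$ be an essential side and let $W\in\T$. If $\lambda(W\cap X)\geq\lambda(W)$ or $\lambda(W-X)\geq\lambda(W)$, then $X\cup W$ or $X-W$ is obtained from $X$ by a move.
\end{lemma}

\begin{proof}
In the first case, $\lambda(X\cup W)\leq\lambda(X)+\lambda(W)-\lambda(W\cap X)\leq k$. In the second, apply the same argument to $\ov X$.
\end{proof}

Clark and Whittle allow attention to be restricted to certain classes. Let $\cS$ be a family of $k$-separating sets $X$ for which $\ov X$ is strong and $\fcl(\ov X)\neq E$. If $X,\ov X\in\cS$, then $(X,\ov X)$ is a \emph{$(k,\cS)$-separation}, and we call $X$ an \emph{$\cS$-side}. The family $\cS$ is \emph{tree compatible} if
\begin{enumerate}
\item[(S1)] the $(k,\cS)$-separations are closed under equivalence; and
\item[(S2)] every side that contains a member of $\cS$ belongs to $\cS$.
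\end{enumerate}
Classes of $(k,\cS)$-separations are \emph{$\cS$-classes}. By (S2), a $k$-separating set that lies between two $\cS$-sides is an $\cS$-side. The largest choice of $\cS$ is tree compatible, and for that choice every class is an $\cS$-class.

\section{Cubes in a tangle}
\label{cubes}

Three essential sides \emph{form a cube} if their eight octants are all weak. This property is unaffected by permuting the sides or replacing any of them by its complement. The next lemma shows that the definition agrees with the one in the introduction, and that it depends only on the classes of the sides.

\begin{lemma}
\label{cube}
Suppose that $X$, $Y$, and $Z$ form a cube.
\begin{enumerate}
\item[(i)] If $U\subseteq X$ is an essential side, then $U\cap Y$ is strong. In particular, the corners of any two of $X$, $Y$, and $Z$ are sides.
\item[(ii)] The octants are non-empty members of $\T$, and $\kappa\geq2$.
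\item[(iii)] If $X'\sim X$, then $X'$, $Y$, and $Z$ form a cube.
\item[(iv)] The classes $[X]$, $[Y]$, and $[Z]$ are distinct, and each crosses every class other than itself.
\end{enumerate}
\end{lemma}

\begin{proof}
If $U\cap Y$ is weak, then $U-Y$ is an essential side by Lemma~\ref{corners}(ii). Its intersections with $Z$ and $\ov Z$ lie in octants, contradicting Lemma~\ref{corners}(i). Thus $U\cap Y$ is strong, and the rest of (i) follows by symmetry and uncrossing.

\begin{claim}
\label{shrink}
If $U\subseteq X$ is an essential side, then $C-U\in\T$ for each corner $C$ of $Y$ and $Z$. Hence $U$, $Y$, and $Z$ form a cube.
\end{claim}

\begin{subproof}
We may take $C=Y\cap Z$. Suppose that $\lambda(C\cap\ov U)\geq k$. Then $C\cup\ov U$ is $k$-separating by submodularity. Since $U\cap C$ is weak, $U-C$ is obtained from $U$ by a move. But $(U-C)\cap Y$ lies in the octant $X\cap Y\cap\ov Z$, contradicting (i). So $\lambda(C-U)<k$, and $C-U\in\T$ because its complement contains $U$.
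\end{subproof}

Taking $U=X$ and using symmetry, we see that the octants belong to $\T$. Each corner is strong and is the union of two octants. Hence the octants are non-empty, and $k+\lambda(\emptyset)\leq2(k-1)$. This proves (ii).

If $X'\sim X$, then $X\cap X'$ is an essential side by Lemma~\ref{order}(iii), and it forms a cube with $Y$ and $Z$ by \ref{shrink}. Since $\ov{X'}\subseteq\ov{X\cap X'}$, a second application of \ref{shrink} gives (iii).

The three classes are distinct by (i) and (iii). To finish, it suffices by symmetry to show that an essential side $U\preceq X$ satisfies $U\sim X$. By Lemma~\ref{order}(iii), we may assume that $U\subseteq X$. Then $U\cap Y$ and $U\cap Z$ are strong by (i), so uncrossing shows that $U\cup(X\cap Y)$ and $U\cup(X\cap Z)$ are sides. Both lie in $X$, so their intersection $U\cup(X\cap Y\cap Z)$ is $k$-separating. Hence $X\cap Y\cap Z\subseteq\fcl(U)$. The same holds for the other three octants in $X$. Therefore $X\subseteq\fcl(U)$, and $U\sim X$.
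\end{proof}

\subsection*{Cubes in vertically $k$-connected matroids}
By Lemma~\ref{cube}(ii), a tangle of order $2$ in a matroid has no cube. For larger $k$, a cube limits the rank.

\begin{lemma}
\label{rank}
Let $k\geq3$, and let $M$ be a vertically $k$-connected matroid with $r(M)\geq3k-5$. If $\T_k$ has a cube, then $r(M)\leq7k-17$.
\end{lemma}

\begin{proof}
Let $A_1,\dots,A_8$ be the octants of a cube. For $I\subseteq[8]$, put $A_I=\bigcup_{i\in I}A_i$ and $\eta(I)=\sum_{i\in I}r(A_i)-r(A_I)$. Then $\eta$ is non-negative and non-decreasing, and
\[
\lambda(A_I)-1=\eta([8])-\eta(I)-\eta([8]-I).
\]
Let $A_I$ be one of the sides that form the cube. If $\eta([8]-I)=0$, then $\lambda(A_J)\leq\lambda(A_I)$ for all $J\supseteq I$, so we can reach $E$ from $A_I$ by adding one octant at a time. Hence $\eta([8]-I)\geq1$, and likewise $\eta(I)\geq1$. It follows that $\eta([8])\geq k+1$, so $r(M)\leq8(k-2)-(k+1)=7k-17$.
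\end{proof}

The following construction is a variant of the examples built from $R_8$ in \cite[Section 5]{CW}.

\begin{lemma}
\label{sharp}
For each $k\geq3$, there is a vertically $k$-connected matroid of rank $7k-17$ in which $\T_k$ has a cube.
\end{lemma}

\begin{proof}
Let $t=k-2$. Let $E$ be the union of eight disjoint $t$-element sets $A_v$, indexed by the points $v$ of $AG(3,2)$, and write $A_I=\bigcup_{v\in I}A_v$. Put $f(\emptyset)=0$, and for non-empty $I$ let $f(I)$ be $t-1$ plus the rank of $I$ in $AG(3,2)$. As $f$ is non-decreasing and submodular,
\[
r(S)=\min_I\bigl(f(I)+|S-A_I|\bigr)
\]
is the rank function of a matroid $N$ on $E$; see \cite[Section 11.1]{Oxley}. The formula shows that, for $j\in\{0,1,2\}$, a set of rank at most $t+j$ has at most $2^jt$ elements. Thus $r(N)=t+3$, and $\lambda(S)=r(S)+1$ whenever $|S|<4t$. If $|S|=4t$, then $\lambda(S)\geq2(t+2)-(t+3)+1=k$, with equality when $S=A_I$ for a plane $I$.

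It follows that $\lambda(S)<k$ if and only if $S$ or $\ov S$ has at most $t$ elements. So the sets with at most $t$ elements form a tangle of order $k$. Let $I$ be a plane. Removing a non-empty weak set from $A_I$ leaves at least $3t$ elements, and hence leaves a set $S$ with $\lambda(S)\geq t+3>k$. The complement of $I$ is also a plane, so $A_I$ is an essential side. Three coordinate planes now give a cube.

The dual $N^*$ has the same connectivity function as $N$, so it is vertically $k$-connected. Its rank is $8t-(t+3)=7k-17\geq3k-5$, so the tangle above is its tangle $\T_k$.
\end{proof}

\section{Flowers and cubes}
\label{flowers}

A \emph{flower} is a partition $\Phi=(P_1,\dots,P_n)$ of $E$ into strong sets, its \emph{petals}, such that every $P_i$ and every $P_i\cup P_{i+1}$ is $k$-separating, with subscripts read modulo $n$. An \emph{interval} is a union of cyclically consecutive petals that is neither $\emptyset$ nor $E$. The flower is an \emph{anemone} if all unions of petals are $k$-separating. It is a \emph{daisy} if the $k$-separating unions of petals are exactly the intervals, $\emptyset$, and $E$. We need two known facts; see \cite[Theorem 1.1]{AO08} and \cite[Corollary 4.1 and Lemma 4.2]{CW}.

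\begin{lemma}
\label{known}
\begin{enumerate}
\item[(i)] Every flower is an anemone or a daisy. In particular, every interval is a side.
\item[(ii)] Let $(P_1,\dots,P_n)$ be a partition of $E$ into strong sets, where $n\geq4$. If $P_i\cup P_{i+1}$ is $k$-separating for $1\leq i<n$, then the partition is a flower.
\end{enumerate}
\end{lemma}

We allow the petals of a flower to be rotated or reversed, and those of an anemone to be permuted arbitrarily. A petal is \emph{loose} if, after such a relabelling, it is $P_1$ and $P_1\subseteq\fcl(P_2)$. A partition of $E$ \emph{displays} a class if some representative of the class is a union of parts. Since petals are strong, no flower displays three classes that form a cube.

The next two lemmas isolate arguments from \cite[Lemmas 4.3, 5.5, and 5.6]{CW}.

\begin{lemma}
\label{merge}
Let $\Phi=(P_1,\dots,P_n)$ be a flower with $n\geq4$. If $P_1\subseteq\fcl(P_2)$, then $(P_1\cup P_2,P_3,\dots,P_n)$ is a flower that displays every class displayed by $\Phi$.
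\end{lemma}

\begin{proof}
The partition is a flower by Lemma~\ref{known}(i). Let $X$ be an essential side that is a union of petals of $\Phi$. We may assume that $P_2\subseteq X$. Uncrossing $X$ and $P_1\cup P_2$ shows that $X\cup P_1$ is $k$-separating. As $P_1\subseteq\fcl(X)$, Lemma~\ref{order}(i) gives $X\cup P_1\sim X$.
\end{proof}

\begin{lemma}
\label{transfer}
Let $(P_1,\dots,P_n)$ be a flower, let $2\leq j<n$, and put $A=P_2\cup\dots\cup P_j$ and $B=P_{j+1}\cup\dots\cup P_n$. Let $R$ be a side such that $P_1$ contains neither $R$ nor $\ov R$, and such that each of $A\cap R$, $A-R$, $B\cap R$, and $B-R$ is empty or strong. Then $P_2\cup(P_1\cap R)$ or $P_2\cup(P_1-R)$ is $k$-separating.
\end{lemma}

\begin{proof}
The sets $A$ and $B$ are non-empty, and their union meets both $R$ and $\ov R$. So, after replacing $R$ by $\ov R$ if necessary, $A\cap R$ and $B-R$ are non-empty, and hence strong. Uncrossing $P_1\cup A$ and $R$ shows that $(P_1\cup A)\cap R$ is a side. Uncrossing this side and $A$ shows that $A\cup(P_1\cap R)$ is a side. The union of the last set with $P_1\cup P_2$ has complement $B$, so their intersection $P_2\cup(P_1\cap R)$ is $k$-separating.
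\end{proof}

The following lemma is the step that replaces robustness. We work within an algebra so that different flowers can later be fitted together.

\begin{lemma}
\label{extend}
Let $\B$ be an algebra, and let $\K$ be a set of classes that is displayed by a flower with petals in $\B$. Let $[X]$ and $[Y]$ be crossing members of $\K$, and let $R\in\B$ be an essential side that crosses some member of $\K$. If $X$, $Y$, and $R$ do not form a cube, then a flower with petals in $\B$ displays $\K\cup\{[R]\}$.
\end{lemma}

\begin{proof}
Among the flowers with petals in $\B$ that display $\K$, choose $\Phi=(P_1,\dots,P_n)$ with $n$ as small as possible. By Lemma~\ref{cube}(iii), we are free to change the representatives $X$, $Y$, and $R$. Take $X$ and $Y$ to be unions of petals. Their corners are non-empty, so $n\geq4$, and $\Phi$ has no loose petals by Lemma~\ref{merge}. After permuting the petals if $\Phi$ is an anemone, both $X$ and $Y$ are intervals. Their corners are then intervals $Q_1,Q_2,Q_3,Q_4$, in cyclic order, and each $Q_i\cup Q_{i+1}$ is one of $X$, $Y$, $\ov X$, and $\ov Y$.

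Among the representatives of $[R]$ in $\B$, choose $R$ to split as few petals as possible. Since $R$ crosses a displayed class, no petal contains $R$ or $\ov R$. Call a set $P$ \emph{thin} if both $P\cap R$ and $P-R$ are weak.

\begin{claim}
\label{dichotomy}
If an interval $P$ is not thin, then each of $P\cap R$ and $P-R$ is empty or strong.
\end{claim}

\begin{subproof}
If not, we may assume that $P-R$ is non-empty and weak, and that $P\cap R$ is strong. By uncrossing, $R\cup P$ is $k$-separating, so it is obtained from $R$ by a move. It belongs to $\B$, splits no petal in $P$, and agrees with $R$ outside $P$. But $R$ splits each petal that meets the weak set $P-R$. This contradicts the choice of $R$.
\end{subproof}

\begin{claim}
\label{nothin}
No petal is thin.
\end{claim}

\begin{subproof}
Suppose that $Q_i$ contains a thin petal, and rotate the labels so that this petal is $P_1$. Let $A$ be the interval that runs from $P_2$ to the last petal of $Q_{i+1}$, and let $B=E-(P_1\cup A)$. Since $B$ contains the essential side $Q_{i+2}\cup Q_{i+3}$, it is not thin, by Lemma~\ref{corners}(i). If $A$ is not thin either, then \ref{dichotomy} and Lemma~\ref{transfer} show that $P_2\cup(P_1\cap R)$ or $P_2\cup(P_1-R)$ is $k$-separating. As $P_1$ is thin, $P_1\cup P_2$ is then reachable from $P_2$, so $P_1$ is loose; a contradiction.

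Therefore $A$ is thin, and so are $Q_{i+1}$ and all its petals. Repeating the argument around the flower, we find that $Q_1$, $Q_2$, $Q_3$, and $Q_4$ are all thin. This says that $X$, $Y$, and $R$ form a cube; a contradiction.
\end{subproof}

By \ref{dichotomy} and \ref{nothin}, each of the sets $P_i\cap R$ and $P_i-R$ is empty or strong. Suppose that $R$ splits a petal, say $P_1$. By Lemma~\ref{transfer} with $j=2$, we may assume that $P_2\cup(P_1\cap R)$ is $k$-separating. Then
\[
(P_1-R,\ P_1\cap R,\ P_2,\dots,P_n)
\]
is a flower by Lemma~\ref{known}(ii). Its petals belong to $\B$, none contains $R$ or $\ov R$, and each meets each of $R$ and $\ov R$ in an empty or strong set. We may therefore repeat this step until $R$ splits no petal. The resulting flower refines $\Phi$ and displays $[R]$.
\end{proof}

The \emph{crossing graph} of a set of classes has those classes as its vertices, with two of them adjacent when they cross.

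\begin{lemma}
\label{component}
Let $\K$ be a set of classes whose crossing graph is connected, and let $\B$ be an algebra that contains a representative of each member of $\K$. Suppose that $\K$ has two crossing members with which no member of $\K$ forms a cube. Then $\K$ is displayed by a flower that has petals in $\B$ and has no loose petals.
\end{lemma}

\begin{proof}
Take representatives in $\B$ of the two crossing members. By Lemma~\ref{corners}(iii), their corners form a flower. Use Lemma~\ref{extend} to add the other members of $\K$ one at a time, each crossing an earlier one. Among the flowers with petals in $\B$ that display $\K$, one with the fewest petals has no loose petals, by Lemma~\ref{merge}.
\end{proof}

We can now describe the tangles that have a cube. A \emph{line} is a set of classes that is maximal subject to being displayed by one flower.

\begin{thm}
\label{rigid}
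Suppose that $\T$ has a cube.
\begin{enumerate}
\item[(i)] Any two distinct classes cross.
\item[(ii)] Any two distinct classes lie in exactly one line, and three classes form a cube if and only if no line contains them all.
\item[(iii)] Some partition of $E$ into at most $2^{\kappa+1}$ members of $\T$ displays every class. The parts can be chosen from any algebra $\B$ that contains a representative of every class.
\end{enumerate}
\end{thm}

\begin{proof}
Let the classes $x$, $y$, and $z$ form a cube, and let $u$ be another class. By Lemma~\ref{cube}(iv), $x$ crosses $u$, $y$, and $z$. If neither $y$ nor $z$ forms a cube with $x$ and $u$, then Lemma~\ref{component} gives a flower that displays $x$, $y$, and $z$, which is impossible. So every class belongs to a cube, and (i) follows from Lemma~\ref{cube}(iv).

For distinct classes $a$ and $b$, let $L$ be the set of classes that do not form a cube with $a$ and $b$. By (i) and Lemma~\ref{component}, one flower displays $L$. A flower that displays $a$ and $b$ displays only members of $L$. Hence $L$ is the unique line containing $a$ and $b$, and (ii) follows.

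For (iii), give each set $A$ the weight
\[
w(A)=2^{\max\{\lambda(A)-\lambda(\emptyset)-1,\,0\}}.
\]
By Lemma~\ref{cube}, there is a cube whose octants are non-empty members of $\T\cap\B$, each of weight at most $2^{\kappa-2}$. So $E$ has a partition into non-empty members of $\T\cap\B$ with total weight at most $2^{\kappa+1}$. Choose such a partition with as many parts as possible. It has at most $2^{\kappa+1}$ parts, since every weight is at least one.

Let $A$ be a part and let $X\in\B$. Suppose that $\lambda(A\cap X)$ and $\lambda(A-X)$ are both less than $\lambda(A)$. Then $A\cap X$ and $A-X$ are non-empty members of $\T\cap\B$. Submodularity gives $\lambda(A)+\lambda(\emptyset)\leq2\lambda(A)-2$, so $\lambda(A)\geq\lambda(\emptyset)+2$. Thus each of $A\cap X$ and $A-X$ has weight at most $w(A)/2$, and replacing $A$ by these two sets contradicts the choice of the partition.

It follows that Lemma~\ref{linked} applies to every part and every essential side in $\B$. Starting with a representative in $\B$ of a given class and applying the lemma to the parts in turn, we obtain a representative that splits no part.
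\end{proof}

\begin{cor}
\label{nocube}
The tangle $\T$ has no cube if it is robust, if two distinct classes are nested, or if it is contained in a tangle of larger order.
\end{cor}

\begin{proof}
The first two cases follow from Lemma~\ref{cube}(ii) and Theorem~\ref{rigid}(i). Suppose that $X$, $Y$, and $Z$ form a cube, and that $\T\subseteq\T'$ for a tangle $\T'$ of larger order. We may assume that $X,Y,Z\in\T'$. Since $X\cup Y$ is $k$-separating, it belongs to $\T'$ by (T2) and (T3). But $X\cup Y$, $Z$, and one octant cover $E$, contradicting (T3).
\end{proof}

The next result shows that the tangles with a cube do not reduce to a short list of patterns.

\begin{lemma}
Let $\mathcal F$ be a family of $m\geq3$ bipartitions of a finite set $E$, any three of which have eight non-empty octants. Then, for some connectivity function on $E$, there is a tangle of order $k=2m-2$ whose non-sequential $k$-separations are exactly the members of $\mathcal F$. No two are equivalent, and any three form a cube.
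\end{lemma}

\begin{proof}
Call the $2m$ parts of the bipartitions \emph{halves}, and let $\nu(S)$ be the number of halves containing $S$. The number of halves split by $S$ is $\lambda(S)=2m-\nu(S)-\nu(\ov S)$, and this is a connectivity function. If $\nu(S)$ and $\nu(\ov S)$ are both positive, then $S$ is a half and $\lambda(S)=k$. Hence $\T=\{S:\nu(S)\geq3\}$ satisfies (T1) and (T2). Its members are the subsets of octants, so (T4) holds. Any three members are covered by halves from three distinct bipartitions, so (T3) holds. Corners are strong, since each lies in only two halves.

A $k$-separation not in $\mathcal F$ has a part $S$ that lies in a corner. A third bipartition divides $S$ into two members of $\T$, so the separation is sequential. Now let $H$ be a half, and let $W\subseteq\ov H$ be a non-empty set for which $H\cup W$ is $k$-separating. Then $\nu(\ov H-W)\geq2$, so $W$ contains a corner and is strong. Hence $\fcl(H)=H$ for every half $H$, and the lemma follows.
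\end{proof}

\subsection*{Binary affine geometries}
The bound in Theorem~\ref{rigid}(iii) is attained for every $\kappa\geq2$. Let $k\geq3$ and let $M=AG(k,2)$, which has $2^k$ elements and rank $k+1$. A set of rank $j\geq1$ has at most $2^{j-1}$ elements. So a partition $(S,\ov S)$ either consists of two parallel hyperplanes, in which case $\lambda(S)=k$, or has a spanning part, in which case $\lambda(S)=\min\{r(S),r(\ov S)\}+1$. Hence the sets of rank at most $k-2$ form a tangle of order $k$, whose members have at most $2^{k-3}$ elements.

Removing a non-empty weak set from a hyperplane leaves more than $2^{k-2}$ elements, and so leaves a set $S$ with $\lambda(S)=k+1$. Thus every hyperplane is its own full closure, and each pair of parallel hyperplanes is the only member of its class. Three coordinate hyperplanes form a cube. Since any two points are separated by a hyperplane, a partition that displays every class has $2^k=2^{\kappa+1}$ parts.

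This tangle has $2^{\kappa+1}-1$ classes of hyperplanes. We do not know whether a tangle with a cube can have more classes than this.

\section{Partial $k$-trees}
\label{trees}

Throughout this section, $\cS$ is a tree compatible set. We first recall the definitions of \cite[Section 6]{CW}.

In a \emph{$\pi$-labelled tree} $T$, certain vertices, the \emph{bag vertices}, are labelled by pairwise disjoint sets, the \emph{bags}, whose union is $E$. Bags may be empty. Deleting an edge or a non-bag vertex from $T$ and taking the union of the bags in each component gives the partition of $E$ \emph{displayed} there. For any vertex $v$, the union of the bags in a component of $T-v$ is a \emph{branch} at $v$. A non-bag vertex is a \emph{flower vertex} if its branches, in a specified cyclic order, form a flower. The tree \emph{displays} a class if the partition at some edge or flower vertex does.

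We call $T$ a \emph{partial $(k,\cS)$-tree} if it has the following properties.
\begin{enumerate}
\item[(a)] Every edge displays a partition into two sides. These are $\cS$-sides if both ends of the edge are bag vertices.
\item[(b)] Every non-bag vertex is a flower vertex, marked as an anemone or a daisy according to its type. Its flower has no loose petals, and no flower with fewer than three petals displays the same $\cS$-classes.
\item[(c)] Every $\cS$-class is displayed by $T$ or has a representative contained in a bag.
\end{enumerate}
These are conditions (P1)--(P5) of \cite{CW}. A partial $(k,\cS)$-tree is \emph{$\cS$-maximal} if the set of $\cS$-classes that it displays is maximal under inclusion.

\begin{lemma}
\label{obstruction}
No $\pi$-labelled tree displays three classes that form a cube.
\end{lemma}

\begin{proof}
Two separations that are displayed at different places in a tree have an empty corner, and an edge displays just one separation. By Lemma~\ref{cube}(i) and (iii), the three classes would therefore be displayed at a single flower vertex. But no flower displays a cube.
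\end{proof}

Consider the crossing graph of the set of all $\cS$-classes. An $\cS$-class is \emph{isolated} if it has no neighbours, and a \emph{cluster} is the vertex set of a component with at least two vertices. An $\cS$-side $M$ is \emph{below} a cluster $\K$ if every member of $\K$ has a representative $X$ with $M\preceq X$. Such a side crosses no member of $\K$, so $[M]\notin\K$.

\begin{lemma}
\label{below}
Let $\K$ be a cluster.
\begin{enumerate}
\item[(i)] If $M$ is an $\cS$-side and $[M]\notin\K$, then exactly one of $M$ and $\ov M$ is below $\K$.
\item[(ii)] If $\K'$ is another cluster, then there is an isolated class $[M]$ such that $M$ is below $\K$ and $\ov M$ is below $\K'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), each member of $\K$ is nested with $[M]$, so it has a representative $X$ with $M\preceq X$ or $\ov M\preceq X$. If $M\preceq X$ and $\ov M\preceq X'$, then $\ov{X'}\preceq M\preceq X$, so $X$ and $X'$ do not cross. As $\K$ is connected and has at least two members, exactly one of the two alternatives occurs in $\K$.

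For (ii), use (i) to choose a representative $Y$ of a member of $\K'$ that is below $\K$. Among the $\cS$-sides $M$ that are below $\K$ and satisfy $Y\preceq M$, choose one with $\fcl(M)$ maximal. Suppose that an $\cS$-side $U$ crosses $M$. Then $[U]\notin\K$, so we may assume that $U$ is below $\K$. The set $M\cup U$ is a side by Lemma~\ref{corners}(iii).

Take any member of $\K$, and a representative $X$ of it with $M\preceq X$. We cannot have $U\preceq\ov X$, since that would give $M\preceq\ov U$. So $U\preceq X$, and $M\subseteq M\cup U\subseteq\fcl(X)$. As $M$ and $\fcl(X)$ are $\cS$-sides, so is $M\cup U$, and we have shown that it is below $\K$. The choice of $M$ now gives $U\preceq M$; a contradiction. Hence $[M]$ is isolated.

Finally, $M$ is not below $\K'$, since otherwise $Y$ would be. Thus $\ov M$ is below $\K'$ by (i).
\end{proof}

\begin{lemma}
\label{skeleton}
Let $\B$ be an algebra that contains a representative of every $\cS$-class. There is a $\pi$-labelled tree $T_0$, in which every vertex is labelled by a bag in $\B$, such that
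\begin{enumerate}
\item[(i)] the edges of $T_0$ display the isolated classes, each exactly once; and
\item[(ii)] there are distinct vertices $v_\K$, one for each cluster $\K$, such that every branch at $v_\K$ is below $\K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\mu(X)=|X|\,|\ov X|$, and choose for each isolated class a representative in $\B$ that minimises $\mu$. Let $X$ and $Y$ be two of the chosen sets. After taking complements if necessary, $X\preceq Y$. By Lemma~\ref{order}(iii), $X\cap Y$ and $X\cup Y$ represent $[X]$ and $[Y]$, and they belong to $\B$. Since
\[
\mu(X\cap Y)+\mu(X\cup Y)=\mu(X)+\mu(Y)-2\,|X-Y|\,|Y-X|,
\]
one of $X-Y$ and $Y-X$ is empty. So any two of the chosen sets have an empty corner. It is standard that the corresponding bipartitions are then those displayed by the edges of a tree $T_0$, each by one edge \cite{EG}. Each bag is the complement of the union of the branches at its vertex, and so belongs to $\B$.

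Let $\K$ be a cluster. By Lemma~\ref{below}(i), we may direct each edge of $T_0$ away from whichever of its sides is below $\K$. Let $v_\K$ be a sink. Every branch at $v_\K$ is below $\K$. Every edge has a side contained in such a branch, so every edge is directed towards $v_\K$. By Lemma~\ref{below}(ii), two distinct clusters direct some edge in opposite ways, so their sinks are distinct.
\end{proof}

For sides displayed by distinct edges of $T_0$, the proof shows that inclusion agrees with $\preceq$. Consequently the underlying tree of $T_0$ and the vertices $v_\K$ depend only on $\T$ and $\cS$. This may be compared with the uniqueness theorem for $3$-connected matroids in \cite{OSW2}.

\begin{lemma}
\label{build}
Suppose that no three $\cS$-classes form a cube, and let $\B$ be an algebra that contains a representative of every $\cS$-class. Then there is a partial $(k,\cS)$-tree with bags in $\B$ that displays every $\cS$-class.
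\end{lemma}

\begin{proof}
Start with the tree $T_0$ of Lemma~\ref{skeleton}. Let $\K$ be a cluster, let $v=v_\K$, and let $B$ be the bag at $v$. Let $\B_v$ be the algebra of those members of $\B$ that split no branch at $v$.

Let $X\in\B$ represent a member of $\K$, and let $Q$ be a branch at $v$. Then $Q\preceq X$ or $Q\preceq\ov X$. By Lemma~\ref{order}(iii), $X\cup Q$ or $X-Q$ represents $[X]$. The branches are disjoint members of $\B$, so by treating them in turn we obtain a representative of $[X]$ in $\B_v$. Hence, by Lemma~\ref{component}, some flower $(P_1,\dots,P_n)$ with petals in $\B_v$ and no loose petals displays $\K$.

Replace $v$ by a non-bag vertex adjacent to new bag vertices $v_1,\dots,v_n$, and give $v_i$ the bag $B\cap P_i$. Reattach each edge that was incident with $v$ to the vertex $v_i$ for which $P_i$ contains the corresponding branch. The new non-bag vertex displays the flower, its edges display the pairs $(P_i,\ov{P_i})$, and all previously displayed partitions are unchanged. Since the vertices $v_\K$ are distinct, we can make this replacement for every cluster.

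The resulting tree displays every $\cS$-class, so (c) holds. The edges between its bag vertices are the edges of $T_0$, so (a) holds. Each of its flowers displays at least two $\cS$-classes, while a flower with fewer than three petals displays at most one. Thus (b) holds.
\end{proof}

\section{Proof of the main theorem}
\label{last}

\begin{thm}
\label{main}
Let $\T$ be a tangle of order $k$ in a connectivity system $(E,\lambda)$, and let $\cS$ be a tree compatible set. The following are equivalent.
\begin{enumerate}
\item[(i)] No three $(k,\cS)$-separations form a cube.
\item[(ii)] Some $\pi$-labelled tree displays every $(k,\cS)$-separation up to equivalence.
\item[(iii)] There is an $\cS$-maximal partial $(k,\cS)$-tree, and every such tree displays every $(k,\cS)$-separation up to equivalence.
\end{enumerate}
If these conditions fail, then any two inequivalent non-sequential $k$-separations cross, and a partition of $E$ into at most $2^{k-\lambda(\emptyset)+1}$ members of $\T$ displays all non-sequential $k$-separations up to equivalence.
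\end{thm}

\begin{proof}
Assume (i). Lemma~\ref{build}, with $\B$ the family of all subsets of $E$, gives a partial $(k,\cS)$-tree that displays every $\cS$-class. This tree is $\cS$-maximal, and every $\cS$-maximal partial $(k,\cS)$-tree must display the same classes. So (iii) holds. Clearly (iii) implies (ii), and (ii) implies (i) by Lemma~\ref{obstruction}. The last assertion follows from Theorem~\ref{rigid}.
\end{proof}

By Corollary~\ref{nocube}, this contains \cite[Theorem 7.1]{CW}. It also gives the tree for every tangle that extends to one of larger order, and for every tangle with two distinct nested classes.

We next treat all the tangles of a connectivity system together. A tangle $\T$ of order $k$ is a \emph{truncation} of a tangle $\T'$ of order at least $k$ if $\T=\{A\in\T':\lambda(A)<k\}$. A separation \emph{distinguishes} two tangles if one of its parts belongs to the first tangle and the other belongs to the second. The following is due to Geelen, Gerards, and Whittle \cite[Theorem 9.1]{GGW}.

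\begin{thm}
\label{ggw}
Let $\T_1,\dots,\T_n$ be tangles in $(E,\lambda)$, none a truncation of another. There is a $\pi$-labelled tree $T^*$ with vertex set $[n]$, all of whose vertices are bag vertices, such that
\begin{enumerate}
\item[(i)] for each vertex $i$ and edge $e$, the union of the bags in the component of $T^*\backslash e$ containing $i$ does not belong to $\T_i$; and
\item[(ii)] for all $i\neq j$, some edge displays a separation of minimum order among those that distinguish $\T_i$ and $\T_j$.
\end{enumerate}
\end{thm}

A \emph{cubic vertex} for a tangle $\T$ of order $k$ is a non-bag vertex that has at most $2^{k-\lambda(\emptyset)+1}$ branches, all of which belong to $\T$. The next theorem removes robustness from \cite[Theorem 2.8]{Clark}. The gluing argument is Clark's.

\begin{thm}
\label{all}
Let $\T_1,\dots,\T_n$ be tangles in $(E,\lambda)$, none a truncation of another. There is a $\pi$-labelled tree $T$, whose non-bag vertices are divided into possibly empty sets $V_1,\dots,V_n$, such that the following hold.
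\begin{enumerate}
\item[(i)] For all $i\neq j$, some edge displays a separation of minimum order among those that distinguish $\T_i$ and $\T_j$.
\item[(ii)] Every class of $\T_i$ is displayed at an edge of $T$ or at a vertex in $V_i$.
\item[(iii)] If $\T_i$ has no cube, then $V_i$ consists of flower vertices for $\T_i$. Otherwise $V_i$ consists of one cubic vertex for $\T_i$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $T^*$ as in Theorem~\ref{ggw}. For each edge $ij$, let $W_{ij}$ be the branch at $i$ that contains the vertex $j$. By Theorem~\ref{ggw}(i), no other edge can distinguish $\T_i$ and $\T_j$. So $(W_{ij},W_{ji})$ distinguishes them with minimum order, $W_{ij}\in\T_i$, and $W_{ji}\in\T_j$. In particular, both sets are non-empty.

Suppose that $W_{ij}$ has a partition $(A,B)$ with $\lambda(A),\lambda(B)<\lambda(W_{ij})$. Then $A,B\in\T_i$. By minimality, neither $(A,\ov A)$ nor $(B,\ov B)$ distinguishes the two tangles, so $A,B\in\T_j$. But $A$, $B$, and $W_{ji}$ cover $E$, contradicting (T3). Hence Lemma~\ref{linked} applies, in $\T_i$, to each set $W_{ij}$ and each essential side.

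Let $\B_i$ be the algebra of sets that split no branch at $i$. Treating these disjoint branches in turn, we find a representative in $\B_i$ of every class of $\T_i$. If $\T_i$ has no cube, let $T_i$ be the tree given by Lemma~\ref{build} for $\B_i$ and the largest tree compatible set. Otherwise, let $T_i$ be a star with a non-bag centre, whose leaves are labelled by the parts given by Theorem~\ref{rigid}(iii) for $\B_i$. In either case, each $W_{ij}$ lies in one bag of $T_i$. Let $V_i$ be the set of non-bag vertices of $T_i$.

For each edge $ij$ of $T^*$, join the vertex of $T_i$ whose bag contains $W_{ij}$ to the vertex of $T_j$ whose bag contains $W_{ji}$. Then, for each $i$, intersect every bag of $T_i$ with the bag of $T^*$ at $i$. The result is a $\pi$-labelled tree $T$. Its new edges display the same separations as the edges of $T^*$, and the edges and non-bag vertices of each $T_i$ display the same partitions as before. Thus (i), (ii), and (iii) hold.
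\end{proof}

\subsection*{Vertically $k$-connected matroids}
A \emph{maximal partial $k$-tree} is an $\cS$-maximal partial $(k,\cS)$-tree for the largest tree compatible set $\cS$.

\begin{cor}
\label{matroids}
Let $k\geq3$, and let $M$ be a vertically $k$-connected matroid with $r(M)\geq7k-16$. Then $\T_k$ has a maximal partial $k$-tree, and every such tree displays all non-sequential $k$-separations of $M$ up to equivalence. For each $k\geq3$, this fails for some vertically $k$-connected matroid of rank $7k-17$.
\end{cor}

\begin{proof}
Since $7k-16\geq3k-5$, the tangle $\T_k$ exists, and it has no cube by Lemma~\ref{rank}. The first assertion now follows from Theorem~\ref{main}. The second follows from Lemmas~\ref{sharp} and~\ref{obstruction}.
\end{proof}

\end{document}
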